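\documentclass[aps,preprint,amsmath,amssymb]{revtex4}
\usepackage{amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}

\begin{document}

\title{Quantum steering between separated open charts in de Sitter space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Gaussian quantum steering between two causally disconnected open charts of de Sitter space at arbitrary separation, keeping all modes of a free scalar field in the Bunch-Davies vacuum. For every mass $m>0$ the steerability is finite, equal in the two directions and strictly positive. The ``sudden death'' found in few-mode treatments therefore does not occur for the field. At large invariant separation $\rho$ the steerability decays as $\exp[-(2\pi\kappa_*+o(1))\cosh\rho]$, where $\kappa_*$ is the threshold of a band-limited concentration problem. For the conformally coupled field we solve the problem at every separation: the steering spectrum is given by the zeros of Toeplitz determinants of Legendre functions, and $\kappa_*$ is the first zero of the Bessel function $J_0$.
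\end{abstract}

\maketitle

\section{Introduction}

Quantum steering, a notion due to Schr\"odinger \cite{schr}, occurs when measurements on one part of a system prepare ensembles on the other part that no local hidden states can explain \cite{wiseman}. It lies between entanglement and Bell nonlocality, and it has a direction. For Gaussian states and Gaussian measurements it is decided by the covariance matrix \cite{wiseman}, and Kogias \textit{et al.} turned this criterion into a computable measure \cite{kogias}.

De Sitter space is a natural setting for such correlations, because the expansion disconnects distant regions. Sasaki, Tanaka and Yamamoto expanded the Bunch-Davies vacuum in the modes of two antipodal open charts \cite{sty}, and their expansion was used to compute entanglement entropy \cite{mp} and discord \cite{kanno}. Wen, Wang and Jing \cite{wwj} applied it to Gaussian steering. They considered three modes, one held by a global observer and one in each chart. They found that steering from the global observer dies at a finite value of the curvature parameter, and that the two charts steer each other, in general asymmetrically. A recent tripartite extension finds sudden death again \cite{song}. These works treat a single hyperbolic wave number and antipodal charts, whose boundaries touch at future infinity. Some Gaussian thresholds can be crossed with non-Gaussian measurements \cite{ji,mehboudi}, but all measurements below are Gaussian.

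Less is known for regions with a gap between them. Verch and Werner used the Reeh-Schlieder property to show that the vacuum is distillable between any two such regions \cite{vw}. The size of the negativity has been studied numerically \cite{klco,perche}, and it was recently found analytically for two intervals in $1+1$ dimensions \cite{arias,pye}. In de Sitter space, correlations between a few smeared modes were examined in Refs.~\cite{espinosa,ribes}. To our knowledge, the steerability between two separated regions of a quantum field has not been determined in any of these settings.

In this paper we determine it for two open charts at any invariant separation $\rho>0$, with all field modes included and no global observer. We first derive a general criterion for Gaussian steering. It reproduces the sudden-death threshold of Ref.~\cite{wwj} and shows why that threshold has no counterpart in the field theory. We then prove, for every mass $m>0$, that the steerability is positive, finite and symmetric, and we obtain its sharp decay rate. For the conformally coupled field we give the entire steering spectrum in closed form. One consequence is
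\begin{equation}\label{headline}
\cG^{L\to R}=\cG^{R\to L}=2\,e^{-2\pi j_{1}\cosh\rho}\,[1+o(1)],\qquad \rho\to\infty ,
\end{equation}
where $j_n$ denotes the $n$th positive zero of $J_0$, so that $j_1\approx2.405$.

The paper is arranged as follows. Section II describes the charts and the vacuum. Section III extends the Gaussian measure to infinitely many modes. Section IV contains the results, and Sec.~V concludes. Two technical derivations are given in the appendices.

\section{Quantization of the scalar field in open charts}

We set the Hubble radius to one. The field obeys $(\Box-m^2)\phi=0$, where $m^2>0$ includes any curvature coupling. The mass parameter $\nu=\sqrt{9/4-m^2}$ lies in $[0,3/2)$ or is imaginary, and conformal coupling corresponds to $\nu=1/2$. We exclude $m=0$, for which there is no de Sitter invariant Fock vacuum \cite{allen}.

An open chart is the interior of the future light cone of a point, called its apex. Its metric is
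\begin{equation}\label{open}
ds^2=-dt^2+\sinh^2t\,(d\chi^2+\sinh^2\chi\,d\Omega^2).
\end{equation}
Let $R$ and $L$ be charts with apexes $x_R$ and $x_L$, and let $\bar R$ be the chart whose apex is the antipode of $x_R$. The charts $R$ and $L$ are causally disconnected when $L\subset\bar R$. We take $x_L$ inside $\bar R$, at proper time $\rho>0$ from its apex. In the embedding space, $x_R\cdot x_L=-\cosh\rho$. Two apexes on one flat slice at physical distance $d>2$ have $\cosh\rho=d^2/2-1$. The antipodal pair of Refs.~\cite{sty,mp,kanno,wwj,song} is the case $\rho=0$.

After an isometry we can use the flat coordinates $ds^2=\eta^{-2}(-d\eta^2+d\bm x^2)$, $\eta<0$, with
\begin{equation}\label{cones}
L=\{|\bm x|<1+\eta\},\qquad \bar R=\{|\bm x|<\Lambda+\eta\},\qquad \Lambda=e^\rho .
\end{equation}
Thus $L$ stays fixed as the separation varies.

We use the following results on the Bunch-Davies vacuum $|0\rangle$ \cite{sty,mp}. The $SO(3,1)$ group that fixes $x_R$ has a Casimir operator which acts in $R$ and $\bar R$ as minus the Laplacian of the hyperbolic slices. Its eigenvalue is written $1+p^2$. For each $p>0$ and each spherical harmonic there are two oscillators, $c_R$ and $c_{\bar R}$, and the field in each chart contains only its own oscillator. The vacuum is the two-mode squeezed state $\exp(\gamma_p\,c_R^\dagger c_{\bar R}^\dagger)|0\rangle_R|0\rangle_{\bar R}$, up to normalization, with
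\begin{equation}
|\gamma_p|=\frac{\sqrt2}{\sqrt{\cosh2\pi p+\cos2\pi\nu}+\sqrt{\cosh2\pi p+\cos2\pi\nu+2}} .
\end{equation}
This follows from the mode functions of Ref.~\cite{sty}, which hold for all $m>0$. If we write $|\gamma_p|=e^{-\pi\theta_p}$, it becomes
\begin{equation}\label{theta}
\sinh^2\pi\theta_p=\sinh^2\pi p+\cos^2\pi\nu .
\end{equation}

For $\nu\le 1/2$ and for imaginary $\nu$ these modes are complete. For $1/2<\nu<3/2$ there is in addition one supercurvature oscillator for each spherical harmonic, with $p=i(\nu-1/2)$. Its mode function in $R$ is $(\sinh t)^{\nu-3/2}$ times a real harmonic, so the field in $R$ contains only one of its quadratures. At this value of $p$, Eq.~(\ref{theta}) gives $\theta_p=0$.

\section{Measure of quantum steerability for infinitely many modes}

Suppose first that the two parties hold finitely many modes. Let $\bar\nu_j$ be the symplectic eigenvalues of the Schur complement $M$ of the block of $L$ in the covariance matrix. Gaussian measurements in $L$ steer $R$ if and only if some $\bar\nu_j<1$ \cite{wiseman}, and the steerability is \cite{kogias}
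\begin{equation}\label{finite}
\cG^{L\to R}=-\sum_{\bar\nu_j<1}\ln\bar\nu_j .
\end{equation}
For the field, we define $\cG^{L\to R}$ as the supremum of (\ref{finite}) over all finite families of canonical modes smeared within $L$ and within $R$.

To evaluate it, let $\cH$ be the Hilbert space of complex linear combinations of the field, with inner product $(X,Y)=\langle\{X^\dagger,Y\}\rangle$. In a pure Gaussian state,
\begin{equation}
\langle[X^\dagger,Y]\rangle=(X,BY),\qquad B=P_+-P_-,\qquad B^2=1,
\end{equation}
where $P_+$ and $P_-$ project on the creation and annihilation operators of the state. Let $\cH_R$ and $\cH_L$ be the closed subspaces generated by the fields in $R$ and $L$, with projections $P_R$ and $P_L$. For $\tau>0$ put $\mu=\tanh\pi\tau$ and
\begin{equation}\label{Q}
Q_\tau(X,Y)=\|X-Y\|^2+\mu\,(X,BX),\qquad X\in\cH_R,\quad Y\in\cH_L .
\end{equation}
Let $N(\tau)$ be the largest dimension of a subspace on which $Q_\tau$ is negative definite. It is nondecreasing, because $Q_\tau<0$ requires $(X,BX)<0$. We call the numbers $\tau_n=\inf\{\tau:N(\tau)\ge n\}$ the steering spectrum.

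For a finite family, minimizing over $Y$ turns $Q_\tau$ into $M+i\mu\Omega$. By Williamson's theorem, this matrix has one negative eigenvalue for each $\bar\nu_j<\mu$. Restricting to a finite family can only lower $N(\tau)$. Conversely, a finite-dimensional negative subspace can be approximated by smeared fields, and finitely many smeared fields lie in a finite family of canonical modes. Hence
\begin{equation}\label{Gsum}
\cG^{L\to R}=\sum_n\ln\coth\pi\tau_n .
\end{equation}

It is more useful to minimize over $X$. Let $\cH'\supset\cH_L$ be the space of all linear observables that commute with $\cH_R$. Its projection is $P'=1-BP_RB$. Define
\begin{equation}
B_R=P_RBP_R,\qquad B'=P'BP',\qquad C=P_RP' .
\end{equation}
We have $P_RBP'=0$ and $B(1-P_R)=P'B$. These give two identities familiar from the theory of two subspaces \cite{halmos}:
\begin{align}
B_RC&=-P_RB(1-P_R)P'=-CB',\\
C^\dagger C&=P'-P'(1-P_R)P'=P'-B'^2 .
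\end{align}
The $X$ block of $Q_\tau$ is $1+\mu B_R\ge1-\mu>0$. Completing the square in $X$ therefore leaves the form
\begin{align}
q_\tau(Y)&=\|Y\|^2-\big(CY,(1+\mu B_R)^{-1}CY\big)\nonumber\\
&=\|Y\|^2-\Big(Y,\frac{1-B'^2}{1-\mu B'}\,Y\Big)
=\Big(Y,\frac{B'(B'-\mu)}{1-\mu B'}\,Y\Big)\label{q}
\end{align}
on $\cH_L$. It has $N(\tau)$ negative directions, and its null space has the same dimension as that of $Q_\tau$.

\section{Distribution of Gaussian steerability between separated charts}

\subsection{Survival of steerability at every separation}

As $\mu\to1$, the function $b(b-\mu)/(1-\mu b)$ stays bounded on $[-1,1]$. It tends to $-b$ for $b<1$ and to $+1$ at $b=1$. By dominated convergence,
\begin{equation}\label{limit}
\lim_{\tau\to\infty}q_\tau(Y)=-\langle[Y^\dagger,Y]\rangle+2\|P_0Y\|^2 .
\end{equation}
Here $P_0$ projects on the eigenspace $B'=1$, which consists of the pure creation operators that commute with the steered party. A negative value of $Q_\tau(X,Y)$ only decreases as $\tau$ grows. It follows that Gaussian steering is present if and only if the right side of (\ref{limit}) is negative for some $Y\in\cH_L$.

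This criterion explains the sudden death of Ref.~\cite{wwj}. There the modes $a$, $b$ and $\bar b$ of Alice, Bob and anti-Bob are in the state
\[
\exp\big[b^\dagger\big(\sqrt{1-|\gamma_p|^2}\,\tanh s\;a^\dagger+|\gamma_p|\,\bar b^\dagger\big)\big]|000\rangle ,
\]
up to normalization, where $s$ is the initial squeezing. The combination of $a$ and $\bar b$ orthogonal to the one in the exponent is in its vacuum and commutes with Bob's mode. It makes up the fraction
\[
\|P_0a^\dagger\|^2=\frac{|\gamma_p|^2}{|\gamma_p|^2+(1-|\gamma_p|^2)\tanh^2s}
\]
of Alice's mode. By (\ref{limit}), Alice steers Bob exactly when this fraction is below $1/2$, that is, when $|\gamma_p|^2<(1-\operatorname{sech}2s)/2$. This is the threshold found in Ref.~\cite{wwj}.

For the field there is no such vacuum mode. The space $\cH_R$ is $SO(3,1)$ invariant, so it splits according to $p$. For $p>0$ the space $\cH'$ is spanned by $c_{\bar R}^\dagger$ and $c_{\bar R}$. These have commutator one and squared norm $\coth\pi\theta_p$, so they are eigenvectors of $B'$ with eigenvalues $\pm\tanh\pi\theta_p$. In the supercurvature sector, $\cH'$ is spanned by the same commuting quadratures as $\cH_R$, and $B'=0$. In all cases
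\begin{equation}\label{Bprime}
B'^2=\tanh^2\pi\theta_p\quad\text{on }\cH',\qquad P_0=0 .
\end{equation}
Functions of $p$ commute with $B$ and $P'$. Inserting (\ref{theta}) and (\ref{Bprime}) in (\ref{q}), we find $q_\tau(Y)=\|Y\|^2-(Y,K_\tau Y)$, where
\begin{equation}\label{K}
K_\tau=P_L\,(1+\mu B)\,f_\tau(p)\,P_L,\qquad
f_\tau(p)=\frac{\cosh^2\pi\tau}{\cosh^2\pi\tau+\sinh^2\pi p+\cos^2\pi\nu}.
\end{equation}
Thus $N(\tau)$ is the number of eigenvalues of the positive operator $K_\tau$ above one. This is a relation of Birman-Schwinger type, and it holds for every mass and separation.

The function $f_\tau$ is a smooth cutoff at $p\approx\tau$, so we need to control band-limited observables. Let $\Pi_{\Lambda,\kappa}$ be the spectral projection of
\begin{equation}
D_\Lambda=4(1+p^2)/\Lambda^2
\end{equation}
on $[0,\kappa^2]$. Let $\Pi_{\infty,\kappa}$ be the projection on the flat-slicing wave numbers $|\bm k|\le\kappa$. The following is proved in Appendix A.

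\begin{lemma}
Fix $m>0$ and $\Lambda_0>1$.

(a) There are constants $C_0$ and $b$ such that the Hilbert-Schmidt norm satisfies $\|P_L\Pi_{\Lambda,\kappa}\|_{\rm HS}^2\le C_0(1+\kappa)^b$ for all $\Lambda_0\le\Lambda\le\infty$ and $\kappa\ge0$.

(b) For each $\kappa>0$, $P_L\Pi_{\Lambda,\kappa}\to P_L\Pi_{\infty,\kappa}$ in operator norm as $\Lambda\to\infty$.

(c) If $Y\in\cH_L$ commutes with all fields in $\bar R$, then $Y=0$. For every $Y\in\cH_L$, the one-particle amplitude $\langle\bm k|Y|0\rangle$ is real analytic for $\bm k\ne0$.
\end{lemma}

\begin{theorem}\label{t1}
For every $m>0$ and $\rho>0$, the steering spectrum is an infinite sequence $0<\tau_1\le\tau_2\le\dots$ of finite numbers tending to infinity, and
\begin{equation}
0<\cG^{L\to R}=\cG^{R\to L}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
Take $n$ independent canonical modes in $L$. The commutator $\langle[Y^\dagger,Y]\rangle$ is positive definite on the span of their creation operators. By (\ref{limit}) and $P_0=0$, the form $q_\tau$ is negative definite on this span for large $\tau$. Hence every $\tau_n$ is finite, and $\cG^{L\to R}>0$.

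Since $f_\tau(p)\to0$ as $p\to\infty$, part (a) of the Lemma shows that $K_\tau$ is compact. Moreover $f_\tau\le1$ everywhere and $f_\tau\le1/4$ for $p\ge\tau+1$. Therefore $K_\tau\le2P_L\Pi_{\Lambda,2\tau+4}P_L+1/2$, and
\begin{equation}\label{count}
N(\tau)\le4\|P_L\Pi_{\Lambda,2\tau+4}\|^2_{\rm HS}\le C_1(1+\tau)^b
\end{equation}
uniformly for $\Lambda\ge\Lambda_0$.

As $\tau\to0$, $K_\tau$ tends in norm to $K_0=P_L(1-B'^2)P_L=P_LP_RP_L$. An eigenvector of $K_0$ with eigenvalue one would satisfy $B'Y=0$. It would then commute with all of $\cH'$, and so with the fields in $\bar R$, which part (c) excludes. Hence $\|K_0\|<1$ and $\tau_1>0$. Together with (\ref{count}), this makes the sum (\ref{Gsum}) converge.

Finally, the apexes can be placed at $(\sinh\frac\rho2,0,0,0,\pm\cosh\frac\rho2)$ in the embedding space. A rotation exchanges them and leaves the vacuum invariant, so the two directions agree.
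\end{proof}

The positivity is robust in two ways. First, squeezing two normalizable Bunch-Davies modes, as in the initial state of Ref.~\cite{wwj}, changes $Q_\tau$ by a form of rank at most four. It changes $N(\tau)$ by at most four, so the charts still steer each other for every $s$. Second, $P_0=0$ holds for any open region in place of $R$. Indeed, a creation operator that commutes with the fields of the region creates a vector orthogonal to every vector that they generate from the vacuum, and the Reeh-Schlieder theorem \cite{bem} forces this vector to vanish. Any two spacelike separated open regions therefore steer each other with Gaussian measurements. This use of the Reeh-Schlieder property follows the idea of Ref.~\cite{vw}.

\subsection{Decay of steerability for arbitrary mass}

The decay rate is fixed by a problem that involves only the cone $L$. Define
\begin{equation}\label{lambda}
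\lambda(\kappa)=\sup_{0\ne Y\in\cH_L}
\frac{\int_{|\bm k|\le\kappa}|\langle\bm k|Y|0\rangle|^2\,d^3k}{\langle Y^\dagger Y+YY^\dagger\rangle}
=\|P_L\Pi_{\infty,\kappa}P_+P_L\| .
\end{equation}
Here $\langle\bm k|\phi(x)|0\rangle$ is the complex conjugate of the usual Bunch-Davies mode, which is proportional to $(-\eta)^{3/2}H^{(1)}_\nu(-k\eta)e^{i\bm k\cdot\bm x}$. Thus $\lambda(\kappa)$ is the largest fraction of a local observable that can lie in the positive-frequency band $|\bm k|\le\kappa$. It is an analogue of the concentration eigenvalue of Slepian and Pollak \cite{slepian}.

\begin{theorem}\label{t2}
For every $m>0$, the number $\kappa_*(m)=\inf\{\kappa:\lambda(\kappa)>1/2\}$ is positive and finite, and
\begin{equation}\label{rate}
\lim_{\rho\to\infty}\frac{-\ln\cG^{L\to R}}{\cosh\rho}=2\pi\kappa_*(m).
\end{equation}
\end{theorem}

\begin{proof}
The projections $\Pi_{\infty,\kappa}$ tend strongly to zero as $\kappa\to0$, and $\Pi_{\infty,1}P_L$ is compact. Hence $\lambda(\kappa)\to0$ and $\kappa_*>0$. Any $Y\in\cH_L$ with $\langle[Y^\dagger,Y]\rangle>0$ has $\|P_+Y\|^2>\|Y\|^2/2$, so $\kappa_*<\infty$. By compactness, the supremum in (\ref{lambda}) is attained. By part (c) of the Lemma, the amplitude of a maximizer cannot vanish on a shell. Therefore $\lambda$ is strictly increasing, and $\lambda(\kappa)-1/2$ has the sign of $\kappa-\kappa_*$ for $\kappa\ne\kappa_*$.

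Now put $\tau=\kappa\Lambda/2$, fix $0<\delta<\kappa$, and let $\Lambda\to\infty$. Then $\mu\to1$. The function $f_\tau$ tends uniformly to one on the range of $\Pi_{\Lambda,\kappa-\delta}$, and to zero on the range of $1-\Pi_{\Lambda,\kappa+\delta}$. Consequently
\[
(2-o(1))\,P_L\Pi_{\Lambda,\kappa-\delta}P_+P_L\le K_\tau\le2P_L\Pi_{\Lambda,\kappa+\delta}P_+P_L+o(1).
\]
By part (b), every limit point of $\|K_\tau\|$ lies between $2\lambda(\kappa-\delta)$ and $2\lambda(\kappa+\delta)$. For large $\Lambda$ it follows that $N(\tau)=0$ if $\kappa<\kappa_*$, and $N(\tau)\ge1$ if $\kappa>\kappa_*$. This means that $\tau_1/\cosh\rho\to\kappa_*$.

We have $\ln\coth\pi\tau\ge2e^{-2\pi\tau}$ for all $\tau>0$, and $\ln\coth\pi\tau\le3e^{-2\pi\tau}$ for $\tau\ge1$. With (\ref{count}), this gives for large $\rho$
\begin{equation}\label{tail}
2e^{-2\pi\tau_1}\le\cG^{L\to R}\le6\pi\int_{\tau_1}^\infty N(\tau)e^{-2\pi\tau}d\tau\le C_2(1+\tau_1)^b\,e^{-2\pi\tau_1},
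\end{equation}
which proves (\ref{rate}).
\end{proof}

For two apexes on a flat slice, the steerability therefore falls as $\exp[-(\pi\kappa_*+o(1))d^2]$. The decay is Gaussian in the distance for light and heavy fields alike.

\subsection{Exact steerability of the conformally coupled field}

For $\nu=1/2$ the problem can be solved at every separation. At future infinity, $L$ occupies a ball in the hyperbolic space of $\bar R$, with geodesic radius
\begin{equation}
r=\ln\coth(\rho/2).
\end{equation}
For each angular momentum $\ell\ge0$ define the Toeplitz matrix of associated Legendre functions
\begin{equation}\label{toeplitz}
\mathsf P_\ell(\tau)=\Big[P^{\,\ell}_{-\frac12+i\tau+j-k}(\cosh r)\Big]_{j,k=-\ell}^{\ell}.
\end{equation}

\begin{theorem}\label{t3}
Let $\nu=1/2$. Let $\tau_{\ell1}\le\tau_{\ell2}\le\dots$ be the positive zeros of $\det\mathsf P_\ell(\tau)$, each repeated $\dim\ker\mathsf P_\ell(\tau)$ times. Then
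\begin{equation}\label{exact}
\cG^{L\to R}=\cG^{R\to L}=\sum_{\ell=0}^\infty(2\ell+1)\sum_{n=1}^\infty\ln\coth\pi\tau_{\ell n}.
\end{equation}
The zeros satisfy
\begin{equation}\label{bounds}
\tau_{\ell n}\le\tau_{\ell+1,n}\le\tau_{\ell,n+1},\qquad
\frac{j_n}{r}\le\tau_{0n}\le\min\Big\{\frac{n\pi}{r},\ \sqrt{\frac{j_n^2}{r^2}+\frac1{12}}\Big\}.
\end{equation}
As $\rho\to\infty$, Eq.~(\ref{headline}) holds. In particular, $\kappa_*=j_1$.
\end{theorem}

\begin{proof}
Rotations commute with $K_\tau$, so $N(\tau)=\sum_\ell(2\ell+1)N_\ell(\tau)$. Appendix B shows that the observables of $L$ with a given spherical harmonic are labeled by functions $h\in C_c^\infty(-r,r)$. In terms of $\hat h(p)=\int h(u)e^{ipu}du$, it gives
\begin{equation}\label{qell}
q_\tau=\frac1\pi\int_{-\infty}^\infty p\,w_\ell(p)\tanh\pi(p-\tau)\,|\hat h(p)|^2\,dp,\qquad
w_\ell(p)=\prod_{j=1}^\ell(p^2+j^2).
\end{equation}
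It also shows that the null space of this form is isomorphic to $\ker\mathsf P_\ell(\tau)$.

The null spaces determine the spectrum. Since $\|K_0\|<1$, the operator $M=P_R(1-P_L)P_R$ is strictly positive on $\cH_R$. Minimizing $Q_\tau$ over $Y$ gives $M+\mu B_R$. Hence the numbers $\coth\pi\tau_n$ are the eigenvalues of $-M^{-1/2}B_RM^{-1/2}$ above one, and each multiplicity equals the nullity of $q_\tau$. The same holds within each sector, which proves (\ref{exact}).

The map $\hat h\mapsto(p+i\ell)\hat h$ carries the form (\ref{qell}) of sector $\ell$ into that of sector $\ell-1$. Its image is the hyperplane $\int h\,e^{\ell u}du=0$. Therefore $N_{\ell-1}-1\le N_\ell\le N_{\ell-1}$, which is the interlacing in (\ref{bounds}).

For $\ell=0$ the condition is $P_{-1/2+i\tau}(\cosh r)=0$. The function $\sqrt{\sinh\chi}\,P_{-1/2+i\tau}(\cosh\chi)$ is the regular solution of
\[
-u''-\frac{u}{4\sinh^2\chi}=\tau^2u ,
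\]
so the numbers $\tau_{0n}^2$ are the Dirichlet eigenvalues of this equation on $(0,r)$. The potential is negative, and it lies between $-1/(4\chi^2)$ and $-1/(4\chi^2)+1/12$. Comparison with the free equation and with Bessel's equation gives the remaining bounds in (\ref{bounds}).

As $\rho\to\infty$ we have $1/r=\cosh\rho+O(e^{-\rho})$, and so $\tau_{01}=j_1\cosh\rho+o(1)$. Appendix B shows that $\tau_{11}\ge(j_1+\delta)/r$ for some $\delta>0$ and all small $r$. We may take $\delta<j_2-j_1$. By (\ref{bounds}), every zero other than $\tau_{01}$ is then at least $(j_1+\delta)/r$. Estimating as in (\ref{tail}), these zeros contribute $O(r^{-b}e^{-2\pi(j_1+\delta)/r})$ to (\ref{exact}). This is negligible compared with $\ln\coth\pi\tau_{01}$, and (\ref{headline}) follows.
\end{proof}

A single term of (\ref{exact}) already gives an elementary lower bound at every separation:
\begin{equation}
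\cG^{L\to R}\ge\ln\coth\Big(\pi\sqrt{j_1^2/r^2+1/12}\Big).
\end{equation}

The antipodal result is recovered as $\rho\to0$, that is, as $r\to\infty$. Since $j_n>(n-\frac14)\pi$, the bounds (\ref{bounds}) give $(n-\frac14)\pi\le r\tau_{\ell n}\le(n+\ell)\pi$. At fixed $\ell$ it follows that
\begin{equation}
\sum_n\ln\coth\pi\tau_{\ell n}=\frac r\pi\int_0^\infty\ln\frac{1+|\gamma_p|^2}{1-|\gamma_p|^2}\,dp+O(\ln r)=\frac r8+O(\ln r).
\end{equation}
The integrand is the steerability between Bob and anti-Bob in Ref.~\cite{wwj} at $s=0$. That single-mode formula is thus the spectral density of (\ref{exact}) in the limit where the charts touch.

The zeros of a conical function, and with them the constant $j_1$, also govern the negativity of two intervals in $1+1$ dimensions, as Pye, Hingane and Jonsson found \cite{pye}. That negativity decays exponentially in the first power of the distance, whereas the exponent in (\ref{headline}) is quadratic in $d$.

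\section{Conclusions}

We have determined the Gaussian steerability of the Bunch-Davies vacuum between two separated open charts, with all field modes included. Sudden death requires an unexcited mode that commutes with the steered party. The three-mode model of Ref.~\cite{wwj} contains such a mode, and the field does not. For every $m>0$ the charts steer each other equally at all separations, with an exponent $2\pi\kappa_*\cosh\rho$ at large distance. For the conformally coupled field, Eq.~(\ref{exact}) gives the steerability exactly and $\kappa_*=j_1$. For other masses, $\kappa_*$ is characterized by the variational problem (\ref{lambda}), which we have not solved in closed form. The minimally coupled massless field, and the amount of steering available to non-Gaussian measurements, remain open.

\appendix

\section{Band-limited observables in an open chart}

In this appendix we prove the Lemma. We write $\phi(F)$ for the field smeared with a test function $F$.

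\textit{Reduction to a compact set.} Choose $\delta>0$ with $1+4\delta<\Lambda_0$. The causal past and future of $L$ meet the slab $-2\delta\le\eta\le-\delta$ within $|\bm x|\le1+2\delta$. Let $\psi(\bm x)$ be a smooth function equal to one near this ball and supported in $|\bm x|<\Lambda_0-2\delta$. Let $\vartheta(\eta)$ rise smoothly from zero to one across the slab. For a solution $u$ of the field equation put
\[
G_u=\psi\,[\Box,\vartheta]\,u .
\]
This is supported in a fixed compact subset of $\bar R$ for all $\Lambda\ge\Lambda_0$. We enclose that subset in smooth open sets $U_1\Subset U\Subset\bar R|_{\Lambda=\Lambda_0}$.

For $F$ supported in $L$, let $EF$ be the solution generated from $F$ by the causal propagator. Green's identity gives $\int uF=\pm\int EF\,[\Box,\vartheta]u$. Since $\psi=1$ wherever the last integrand is nonzero,
\begin{equation}\label{green}
\int uF=c\,[\phi(F),\phi(G_u)],
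\end{equation}
where $c$ is a fixed phase. Each $v\in\cH$ defines a distributional solution $v(x)=\langle\{\phi(x),v\}\rangle$. When this solution is smooth in $U$, Eq.~(\ref{green}) reads
\begin{equation}\label{PLv}
P_Lv=c\,P_LB\,\phi(G_v).
\end{equation}
The two-point function has finite order on compact sets. Hence there is an integer $a$ such that $\|\phi(G)\|\le C\|G\|_{H^a}$ for $G$ supported in $U$. By duality, $\|v(\cdot)\|_{H^{-a}(U)}\le C\|v\|$.

\textit{Part (a).} The group that fixes the apex $(\eta,\bm x)=(-\Lambda,\bm 0)$ is generated by the rotations $J_i$ and the boosts $(\Lambda^2\partial_i-S_i)/(2\Lambda)$, where
\[
S_i=2x_i(\eta\partial_\eta+\bm x\cdot\nabla)-(\bm x^2-\eta^2)\partial_i .
\]
The rescaled Casimir operator is therefore
\begin{equation}\label{casimir}
D_\Lambda=-\sum_i(\partial_i-\Lambda^{-2}S_i)^2+4\Lambda^{-2}\sum_iJ_i^2 .
\end{equation}
Its coefficients depend smoothly on $1/\Lambda$, and $D_\infty=-\nabla^2$. This is the In\"on\"u-Wigner contraction \cite{iw} of $SO(3,1)$ to the Euclidean group.

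On $\overline U$ the principal symbol of $D_\Lambda$ is nonnegative. It vanishes only on covectors normal to the hyperbolic slices, or to the flat slices when $\Lambda=\infty$. These covectors are timelike, so the symbol of $\Box$ is positive on them. By compactness there is an $\epsilon>0$ such that
\[
A_\Lambda=D_\Lambda+\epsilon(\Box-m^2)
\]
is elliptic on $\overline U$, uniformly for $\Lambda_0\le\Lambda\le\infty$.

Let $v$ lie in the range of $\Pi_{\Lambda,\kappa}$. Every $D_\Lambda^nv$ belongs to $\cH$ and so solves the field equation. Hence $A_\Lambda^nv=D_\Lambda^nv$, and the norm of this vector is at most $\kappa^{2n}\|v\|$. By elliptic regularity $v(x)$ is smooth in $U$. The interior estimate with $n=a+2$ gives
\begin{equation}\label{elliptic}
\|v(\cdot)\|_{H^{a+4}(U_1)}\le C(1+\kappa)^{2a+4}\|v\| .
\end{equation}

The map $\Gamma:u\mapsto cP_LB\phi(G_u)$ is bounded on $H^{a+1}(U_1)$. In four dimensions the embedding $H^{a+4}(U_1)\subset H^{a+1}(U_1)$ is Hilbert-Schmidt, so $\Gamma$ is Hilbert-Schmidt on $H^{a+4}(U_1)$. Equations (\ref{PLv}) and (\ref{elliptic}) now give
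\begin{equation}\label{factor}
P_L\Pi_{\Lambda,\kappa}=\Gamma\,W_{\Lambda,\kappa},\qquad\|W_{\Lambda,\kappa}\|\le C(1+\kappa)^{2a+4},
\end{equation}
where $\Gamma$ does not depend on $\Lambda$ or $\kappa$. This proves (a).

\textit{Part (b).} By (\ref{casimir}), $D_\Lambda\phi(F)\to D_\infty\phi(F)$ for every test function $F$ on de Sitter space. These vectors form a dense, translation invariant space of smooth vectors, and hence a core for $D_\infty=\bm k^2$ \cite{poulsen}. Convergence on a core implies strong resolvent convergence. Since $\bm k^2$ has no eigenvalues, it follows that $\Pi_{\Lambda,\kappa}\to\Pi_{\infty,\kappa}$ strongly \cite{kato}.

For any finite-rank projection $P_1$, Eq.~(\ref{factor}) gives
\[
\|P_L(\Pi_{\Lambda,\kappa}-\Pi_{\infty,\kappa})\|\le\|(\Pi_{\Lambda,\kappa}-\Pi_{\infty,\kappa})P_LP_1\|+2C(1+\kappa)^{2a+4}\|(1-P_1)\Gamma\| .
\]
The first term tends to zero as $\Lambda\to\infty$. The second can be made arbitrarily small because $\Gamma$ is compact. This proves (b).

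\textit{Part (c).} If $Y\in\cH_L$ commutes with the fields in $\bar R$, then (\ref{PLv}) shows that $Y$ is orthogonal to every band-limited $v$. These vectors are dense, so $Y=0$.

Next take $u_{\bm k}(x)=\langle\bm k|\phi(x)|0\rangle$ in (\ref{green}). This gives $\langle\bm k|Y|0\rangle=c\,\langle[Y,\phi(G_{u_{\bm k}})]\rangle$, first for $Y=\phi(F)$ and then for all $Y\in\cH_L$ by continuity. For $\bm k\ne0$ the function $G_{u_{\bm k}}$ depends analytically on $\bm k$ in $H^a$. This completes the proof of (c).

\section{Steering spectrum of the conformally coupled field}

\textit{Reduction to an interval.} In the chart $\bar R$, put $T=\ln\tanh(t/2)<0$ and $\tilde\phi=\phi\sinh t$. For $\nu=1/2$ the field $\tilde\phi$ obeys the conformal wave equation on $\mathbb R\times H^3$, which is regular at $T=0$. The oscillators $c_{\bar R}$ belong to the modes $e^{-ipT}$, and $\theta_p=p$. The chart $L$ is the cone $\chi<r+T$. Its observables are therefore
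\[
Y=\int_{T=0}(\alpha_1\tilde\phi+\alpha_2\,\partial_T\tilde\phi),
\]
with $\alpha_1$ and $\alpha_2$ smooth and compactly supported in the ball $\chi<r$.

Fix a real spherical harmonic of degree $\ell$, and let $\mathcal D_\ell\beta=\sinh^\ell\!\chi\,(d/d\cosh\chi)^\ell(\beta/\sinh\chi)$. The normalized radial harmonics are $\sqrt{2/(\pi w_\ell(p))}\;\mathcal D_\ell\sin p\chi$ \cite{sty}. The radial part of $\alpha_i$ is $\sinh^\ell\chi$ times a smooth function of $\cosh\chi$. Integrating $\ell$ times from the outside, we can write it as $\mathcal D_\ell\beta_i$ for a unique odd function $\beta_i\in C_c^\infty(-r,r)$.

We have $\sinh\chi\,\mathcal D_\ell=a_\ell\cdots a_1$, where $a_j=\partial_\chi-j\coth\chi$. These operators satisfy $a_1^\dagger a_1=1-\partial_\chi^2$ and $a_{j+1}^\dagger a_{j+1}=a_ja_j^\dagger+2j+1$. Integration by parts then gives the radial transform
\[
\tilde\alpha_i(p)=\sqrt{2w_\ell(p)/\pi}\int_0^\infty\beta_i\sin p\chi\,d\chi .
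\]
Define $h(u)=\frac12\big[\int_{|u|}^\infty\beta_1\,d\chi+\beta_2(u)\big]$. This function ranges over all of $C_c^\infty(-r,r)$, and
\[
\tilde\alpha_1\pm ip\,\tilde\alpha_2=\sqrt{2w_\ell/\pi}\;p\,\hat h(\pm p).
\]
Consequently
\begin{equation}
Y=\int_0^\infty dp\,\sqrt{p\,w_\ell(p)/\pi}\,\big[\hat h(p)\,c_{\bar R}^\dagger+\hat h(-p)\,c_{\bar R}\big].
\end{equation}

The operators $c_{\bar R}^\dagger$ and $c_{\bar R}$ have squared norm $\coth\pi p$ and $B'=\pm\tanh\pi p$. Inserting this in (\ref{q}) gives (\ref{qell}). In the same way,
\[
\|Y\|^2=\frac1\pi\int_{-\infty}^\infty p\,w_\ell\coth\pi p\,|\hat h|^2\,dp .
\]
The completed sector is thus the space of $H^{\ell+1/2}(\mathbb R)$ functions supported in $[-r,r]$.

\textit{Null vectors.} Put $g=e^{i\tau u}h$, and let $\mathsf T$ be the Fourier multiplier $\tanh\pi p$. Up to a constant factor, the polynomial $p\,w_\ell(p)$ corresponds to the operator $\partial_u\prod_{j=1}^\ell(\partial_u^2-j^2)$. Hence $h$ is a null vector of (\ref{qell}) if and only if
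\begin{equation}\label{airfoil}
\mathsf Tg=\xi\quad\text{on }(-r,r),\qquad \xi(u)=\sum_{j=-\ell}^\ell z_j\,e^{(j+i\tau)u},
\end{equation}
for some constants $z_j$. We solve this by the classical method for singular integral equations \cite{musk}. Let
\[
F(u)=\frac1{2\pi i}\int_{-r}^r\frac{g(v)\,dv}{2\sinh\frac{u-v}2},\qquad y(u)=\sqrt{\cosh u-\cosh r}.
\]
Both functions are analytic off the cuts $[-r,r]+2\pi i\mathbb Z$, and both change sign under $u\to u+2\pi i$. At infinity, $F=O(e^{-|{\rm Re}\,u|/2})$ and $|y|$ is of order $e^{|{\rm Re}\,u|/2}$. Their boundary values on $(-r,r)$ satisfy
\[
F_++F_-=\mathsf Tg,\qquad F_--F_+=g,\qquad y_+=-y_- .
\]

Suppose that (\ref{airfoil}) holds. Then $(F-\xi/2)/y$ has no jump across the cut. Since $g\in H^{1/2}\subset L^4$ and $1/y\in L^{4/3}$, this function is locally of Hardy class $H^1$ on each side. It therefore extends analytically across the closed segment $[-r,r]$, and $g$ is $y_+$ times an analytic function. A singularity $(r-u)_+^{n+1/2}$ belongs to $H^{\ell+1/2}$ only for $n\ge\ell$, and the same holds at $-r$. It follows that $(F-\xi/2)/y^{2\ell+1}$ is analytic near the segment.

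For $|k|\le\ell$, the function $e^{-ku}F/y^{2\ell+1}$ is periodic and decays at both ends of the strip $|{\rm Im}\,u|\le\pi$. Its integral around the cut is therefore zero, and we obtain
\begin{equation}\label{moments}
\sum_{j=-\ell}^\ell z_j\oint\frac{e^{(j-k+i\tau)u}}{y^{2\ell+1}}\,du=0,\qquad|k|\le\ell .
\end{equation}
If all $z_j$ vanish, $F/y^{2\ell+1}$ is entire, periodic and decaying, so $g=0$. The map $g\mapsto(z_j)$ is thus injective.

Conversely, let $(z_j)$ solve (\ref{moments}). For $u$ outside a small counterclockwise contour around the cut, define
\[
\Psi(u)=-\frac1{4\pi i}\oint\frac{\xi(v)}{y(v)^{2\ell+1}}\,\frac{e^v\,dv}{e^v-e^u}.
\]
This function is periodic, and $\Psi-\xi/(2y^{2\ell+1})$ is analytic near the segment. Expanding the kernel in powers of $e^{\pm(u-v)}$ and using (\ref{moments}), we find $\Psi=O(e^{-(\ell+1)|{\rm Re}\,u|})$.

Now set $F=y^{2\ell+1}\Psi$. Then $F_++F_-=\xi$. The jump $g=F_--F_+$ is $y_+^{2\ell+1}$ times an analytic function, so it lies in $H^{\ell+1/2}$. By Liouville's theorem, $F$ equals the integral of $g$ defined above. Hence $g$ solves (\ref{airfoil}) with the given $z_j$, and the null space is isomorphic to the solution space of (\ref{moments}).

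It remains to identify the integrals. The Mehler-Dirichlet formula \cite{dlmf} gives
\[
\oint\frac{e^{\zeta u}}{y}\,du=2\sqrt2\,\pi i\,P_{\zeta-1/2}(\cosh r).
\]
We differentiate $\ell$ times with respect to $\cosh r$, keeping the contour fixed. This shows that $\oint e^{\zeta u}y^{-2\ell-1}du$ is $P^{\,\ell}_{\zeta-1/2}(\cosh r)$ times a nonzero factor independent of $\zeta$. The matrix in (\ref{moments}) is therefore a nonzero multiple of the transpose of $\mathsf P_\ell(\tau)$, as claimed.

\textit{The gap in the sector $\ell=1$.} Put $u=rv$ and $\tau=\kappa/r$ in (\ref{moments}). Replace the basis $e^{ju}$, $|j|\le1$, by
\[
1,\qquad \frac{\sinh rv}{r},\qquad \frac{2(\cosh rv-1)}{r^2}.
\]
After an overall rescaling, the matrix converges as $r\to0$, locally uniformly in $\kappa$, to
\[
\oint\frac{v^{j+k}e^{i\kappa v}}{(v^2-1)^{3/2}}\,dv=-2\pi i\,(-i\partial_\kappa)^{j+k}\,[\kappa J_1(\kappa)],\qquad j,k=0,1,2 .
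\]
At a zero of $J_0$, the derivatives of $\kappa J_1$ of orders zero to four equal $J_1(\kappa)$ times $\kappa$, $0$, $-\kappa$, $-1$ and $\kappa+1/\kappa$. Up to a nonzero constant, the limiting determinant there is
\[
J_1(\kappa)^3\det\begin{pmatrix}\kappa&0&-\kappa\\0&-\kappa&-1\\-\kappa&-1&\kappa+1/\kappa\end{pmatrix}=-2\kappa\,J_1(\kappa)^3\ne0 .
\]
For small $r$, the function $\det\mathsf P_1(\kappa/r)$ therefore has no zero in a fixed neighborhood of $\kappa=j_1$. Since $r\tau_{11}\ge r\tau_{01}\ge j_1$ by (\ref{bounds}), we conclude that $r\tau_{11}\ge j_1+\delta$ for some $\delta>0$.

\end{document}
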